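# A Direct Proof of the Quantitative Coalgebraic Hennessy-Milner Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennessy-Milner theorems say that differences in behaviour are visible to modal formulas. Forster, Goncharov, Hofmann, Nora, Schröder and Wild proved such a theorem for quantale-valued distances, for functors native to generalized metric spaces, and for a general notion of density. We give a short proof of their theorem at full strength. It uses no lemmas, invokes each hypothesis once, and rests on a single chain of inclusions. As a complement, we show that for finite test spaces, closure operators can be removed from the statement in favour of a continuity property of the functor alone.

## 1 Introduction

Hennessy and Milner [8] showed that modal formulas separate non-bisimilar states of finitely branching transition systems. For systems carrying numerical data, one asks more: formulas should witness how far apart two states are, as they do for probabilistic systems [4]. Coalgebra makes it possible to prove such results for many system types at once, both in the two-valued case [12, 13] and in the quantitative case [9, 10, 14].

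The theorem of Forster et al. [5] applies to functors on generalized metric spaces that need not be lifted from sets. Its parameters are a quantale of distances, a class of test spaces, and a closure operator that specifies how formulas approximate arbitrary predicates.

The proof in [5] passes through a distinguished closure operator $\mathbf{Fun}$. It shows that $\mathbf{Fun}$ is the greatest admissible closure operator, relates density to initiality, and deduces that a set of predicates is initial whenever its closure is. These facts feed a one-step lemma. A further lemma, which refers to a fixpoint description of behavioural distance, then yields expressivity.

We do without this auxiliary theory. Rather than forming the closure of the lifted formulas and then removing it again, we name one closed set containing them: the predicates that are non-expansive for the distance they induce. Density and continuity put every lifted predicate into this set. It follows that the states, under logical distance, carry a coalgebra, and the definition of behavioural distance finishes the proof. The outer shape of the argument (restrict to test spaces, approximate, lift) comes from [5]. It is dictated by the hypotheses, none of which can be dropped (Example 10).

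The complete proof is in Section 4. Sections 5 and 6 are complements on which it does not depend. The omitted proofs of Section 5 are in the appendix.

**Related work.** To our knowledge, [5] contains the only earlier proof of the theorem in this generality. Showing that logical distance is itself a bisimulation is a classical strategy, formulated for codensity liftings as the Knaster-Tarski principle of Komorida et al. [9]. The last paragraph of our proof is an instance of that strategy. The Galois connection (2) below is the basis of the frameworks of Beohar et al. [1, 2]. Goncharov et al. [6] determine which functors satisfy the Kantorovich hypothesis.

Guthmann et al. [7] recently proved a Hennessy-Milner theorem for heterogeneous quantitative conformances without a density argument. We do not use their result, and claim no priority for the idea of avoiding density. The normal form in Section 5 is the Yoneda formula for enriched categories (cf. [11]), which also underlies the Stone-Weierstraß theorems of [5]. Our continuity condition there plays a role similar to convergence of the fixpoint iteration in $\omega$ steps in [9, 10].

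## 2 Preliminaries

We fix a commutative unital **quantale** $(\mathcal V,\otimes,k)$: a complete lattice with a commutative monoid structure such that each $u\otimes-$ has a right adjoint $\hom(u,-)$. Put $\hom_s(u,v)=\hom(u,v)\wedge\hom(v,u)$.

A **structure** on a set $S$ is a symmetric map $a\colon S\times S\to\mathcal V$ with $k\le a(x,x)$ and $a(x,y)\otimes a(y,z)\le a(x,z)$. A set with a structure is a symmetric $\mathcal V$-category, or briefly a **space** $X=(|X|,a_X)$. For a map $h$ into a set with structure $b$, write $h^*b(x,y)=b(h(x),h(y))$. A map $h\colon X\to Y$ is a **$\mathcal V$-functor** if $a_X\le h^*a_Y$, and is **initial** if equality holds. For $\mathcal V=[0,1]_\oplus$, the unit interval with reversed order and truncated addition, these notions are $1$-bounded pseudometric spaces, non-expansive maps and isometries.

A **predicate** on $X$ is a $\mathcal V$-functor into $\mathcal V_s=(\mathcal V,\hom_s)$, that is, a map $f\colon|X|\to\mathcal V$ with

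$$f(x)\otimes a_X(x,y)\le f(y)\qquad\text{for all }x,y.\tag{1}$$

We write $\operatorname{Pred}X$ for the set of predicates. Every set $B$ of maps $S\to\mathcal V$ induces a structure

$$d_B(x,y)=\bigwedge_{g\in B}\hom_s(g(x),g(y)).$$

Directly from this definition, for every structure $b$ on $S$ and every map $h$ into $S$,

$$b\le d_B\iff B\subseteq\operatorname{Pred}(S,b),\qquad\qquad d_{B\cdot h}=h^*d_B,\tag{2}$$

where $B\cdot h=\{g\cdot h\mid g\in B\}$. A set $B\subseteq\operatorname{Pred}X$ is **initial** if $d_B=a_X$. By (2), only $d_B\le a_X$ needs checking.

A **propositional algebra** on $X$ is a subset of $\operatorname{Pred}X$ that contains the constant $\top$ and is closed under the pointwise operations $\wedge$, $\vee$, $u\otimes-$ and $\hom_s(u,-)$, for $u\in\mathcal V$. The set $\operatorname{Pred}X$ is one: condition (1) is preserved by meets, joins and $u\otimes-$, and $\hom_s(u,-)$ is a predicate on $\mathcal V_s$.

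## 3 Quantitative Coalgebraic Modal Logics

Fix an endofunctor $\mathsf F$ on the category of spaces and $\mathcal V$-functors. A **coalgebra** is a $\mathcal V$-functor $\alpha\colon X\to\mathsf FX$. A **morphism** $h\colon(X,\alpha)\to(W,\gamma)$ is a $\mathcal V$-functor with $\gamma\cdot h=\mathsf Fh\cdot\alpha$.

A **predicate lifting** is a family of maps $\lambda_X\colon\operatorname{Pred}X\to\operatorname{Pred}\mathsf FX$ that is natural, meaning that $\lambda(f\cdot h)=\lambda(f)\cdot\mathsf Fh$. As in [5], predicate liftings are unary. Fix a set $\Lambda$ of them. For $A\subseteq\operatorname{Pred}X$, put $\Lambda(A)=\{\lambda_X(f)\mid\lambda\in\Lambda,\ f\in A\}$. By naturality, $\Lambda(A\cdot h)=\Lambda(A)\cdot\mathsf Fh$.

The formulas of $\mathcal L(\Lambda)$ are given by

$$\phi::=\top\mid\phi_1\vee\phi_2\mid\phi_1\wedge\phi_2\mid u\otimes\phi\mid\hom_s(u,\phi)\mid\lambda(\phi)\qquad(u\in\mathcal V,\ \lambda\in\Lambda).$$

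Over a coalgebra $(X,\alpha)$, a formula $\phi$ denotes a predicate $[\![\phi]\!]$ on $X$. Propositional operators act pointwise, and $[\![\lambda(\phi)]\!]=\lambda_X([\![\phi]\!])\cdot\alpha$. Write $[\![\mathcal L(\Lambda)]\!]$ for the set of these predicates. **Logical** and **behavioural distance** are

$$ld_\alpha=d_{[\![\mathcal L(\Lambda)]\!]},\qquad bd_\alpha(x,y)=\bigvee\{a_W(h(x),h(y))\mid h\colon(X,\alpha)\to(W,\gamma)\text{ a morphism}\}.$$

By induction on formulas, morphisms preserve their values, so $bd_\alpha\le ld_\alpha$. The logic is **expressive** if $ld_\alpha\le bd_\alpha$ for every coalgebra.

## 4 Expressivity

We recall the hypotheses from [5, Section 6].

**Definition 1.** A **$\mathcal V_s$-closure operator** $\mathbf C$ assigns to every set $S$ an extensive, monotone and idempotent operator on the subsets of $\mathcal V^S$, such that $\operatorname{Pred}(S,b)$ is closed for every structure $b$ on $S$. Given such a $\mathbf C$ and a class $\mathcal I$ of spaces, we use the following terms.

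- **(K)** $\mathsf F$ is **$\Lambda$-Kantorovich** if $\Lambda(\operatorname{Pred}X)$ is initial for every space $X$.
- **(R)** $\mathcal I$ **coreflects initiality under $\mathsf F$** if every space $Y$ admits a family of initial $\mathcal V$-functors $i\colon Z_i\to Y$, with $Z_i\in\mathcal I$, such that a set $B\subseteq\operatorname{Pred}\mathsf FY$ is initial whenever all $B\cdot\mathsf Fi$ are.
- **(D)** $\mathbf C$ **characterizes initiality on $\mathcal I$** if a propositional algebra $A$ on a space $Z\in\mathcal I$ is initial exactly when it is $\mathbf C$-dense, that is, $\mathbf C(A)=\operatorname{Pred}Z$.
- **(C)** $\lambda$ is **$\mathbf C$-continuous** if $\lambda(\mathbf C(A))\subseteq\mathbf C(\lambda(A))$ for all spaces $X$ and all $A\subseteq\operatorname{Pred}X$.

**Remark 2.** In (R) and (D), [5] phrases initiality as density for $\mathbf{Fun}(A)=\operatorname{Pred}(|X|,d_A)$. This is the same condition, because a structure is determined by its predicates. Indeed, $a_X(x,-)$ is a predicate and $\hom(a_X(x,x),a_X(x,y))\le a_X(x,y)$, so $d_{\operatorname{Pred}X}=a_X$. In (R), [5] also takes the $\mathsf Fi$ to be initial, which we do not need.

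**Theorem 3** (Quantitative coalgebraic Hennessy-Milner theorem [5]). *Suppose that $\mathsf F$ is $\Lambda$-Kantorovich, that $\mathcal I$ coreflects initiality under $\mathsf F$, that the $\mathcal V_s$-closure operator $\mathbf C$ characterizes initiality on $\mathcal I$, and that all $\lambda\in\Lambda$ are $\mathbf C$-continuous. Then $\mathcal L(\Lambda)$ is expressive.*

*Proof.* Given a coalgebra $(X,\alpha)$, let $A=[\![\mathcal L(\Lambda)]\!]$, and let $Y=(|X|,d_A)$ be the set of states under logical distance. Then $A$ is an initial propositional algebra on $Y$.

We claim that $\Lambda(A)\subseteq\operatorname{Pred}\mathsf FY$ is initial. By (R), it suffices to show that $B=\Lambda(A)\cdot\mathsf Fi=\Lambda(A\cdot i)$ is initial for each initial $i\colon Z\to Y$ with $Z\in\mathcal I$. The set $A\cdot i$ is an initial propositional algebra on $Z$, since the operations are pointwise and $d_{A\cdot i}=i^*d_A=a_Z$. So for every $\lambda\in\Lambda$,

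$$\lambda(\operatorname{Pred}Z)\overset{\text{(D)}}{=}\lambda(\mathbf C(A\cdot i))\overset{\text{(C)}}{\subseteq}\mathbf C(\lambda(A\cdot i))\subseteq\operatorname{Pred}(|\mathsf FZ|,d_B),\tag{3}$$

where the last inclusion holds because the set on the right is closed and contains $B$. By (2) and (K), $d_B\le d_{\Lambda(\operatorname{Pred}Z)}=a_{\mathsf FZ}$, which proves the claim.

Since $A\subseteq\operatorname{Pred}X$, the identity map is a $\mathcal V$-functor $j\colon X\to Y$. Let $\beta\colon|Y|\to|\mathsf FY|$ be the map $\mathsf Fj\cdot\alpha$. Naturality gives $\lambda_Y([\![\phi]\!])\cdot\beta=[\![\lambda(\phi)]\!]$, so $\Lambda(A)\cdot\beta\subseteq A$. By the claim,

$$a_Y=d_A\le d_{\Lambda(A)\cdot\beta}=\beta^*a_{\mathsf FY}.$$

Thus $(Y,\beta)$ is a coalgebra and $j$ is a morphism into it. Hence $ld_\alpha=j^*a_Y\le bd_\alpha$. ∎

**Remark 4.** The proof uses the quantale only through (2). These two laws hold for initial structures in every topological category over sets, with any object $\Omega$ in place of $\mathcal V_s$. Take any morphisms $\Omega^n\to\Omega$ as propositional operators and read the hypotheses as in Definition 1. The same proof then shows that the structure induced by the formulas is pulled back along a coalgebra morphism. This is the extension anticipated in the conclusion of [5]. With the hypotheses in this form, $\Omega$ need not be initially dense.

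## 5 Finite Test Spaces

In most applications in [5], $\mathcal I$ is the class of finite spaces, and (D) is supplied by a Stone-Weierstraß theorem for a suitable class of quantales. For this $\mathcal I$, approximation can be replaced by an exact description of propositional algebras, valid over every quantale.

**Lemma 5.** *If $A$ is a propositional algebra on a finite space $Z$, then $A$ is the union of the sets $\operatorname{Pred}(|Z|,d_\Phi)$ over all finite $\Phi\subseteq A$.*

**Definition 6.** The functor $\mathsf F$ is **finitely continuous** if, for every finite set $S$ and every non-empty codirected family $(b_n)$ of structures on $S$ with meet $b$,

$$a_{\mathsf F(S,b)}=\bigwedge_n(\mathsf Fj_n)^*a_{\mathsf F(S,b_n)},$$

where $j_n\colon(S,b)\to(S,b_n)$ is the identity map.

**Proposition 7.** *A $\Lambda$-Kantorovich functor is finitely continuous iff $\Lambda(A)$ is initial for every initial propositional algebra $A$ on a finite space.*

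This gives a Hennessy-Milner theorem with no closure operator, no restriction on the quantale, and no continuity assumption on individual modalities.

**Theorem 8.** *Suppose that $\mathsf F$ is finitely continuous and that the finite spaces coreflect initiality under $\mathsf F$. Then $\mathcal L(\Lambda)$ is expressive for every $\Lambda$ such that $\mathsf F$ is $\Lambda$-Kantorovich.*

**Corollary 9.** *If the hypotheses of Theorem 3 hold with $\mathcal I$ the class of finite spaces, then $\mathsf F$ is finitely continuous. Hence $\mathcal L(\Lambda')$ is expressive for every $\Lambda'$ such that $\mathsf F$ is $\Lambda'$-Kantorovich.*

## 6 Examples

**Example 10** (*Each hypothesis is needed*). Let $\mathcal V=2$, so that spaces are sets with an equivalence relation. Let $\mathsf FX$ be the full powerset of $|X|$, with two subsets equivalent if they meet the same classes, and let $\Diamond$ be the usual diamond. Kripke frames are coalgebras on discrete spaces, and $h^*a_W$ is a bisimulation for every morphism $h$. Infinitely branching frames can have modally equivalent states that are not bisimilar [3, Section 2.2]. So neither $\mathcal L(\{\Diamond\})$ nor $\mathcal L(\varnothing)$ is expressive. Yet each row below satisfies all hypotheses of Theorem 3 but one. In the first row, (D) follows from Lemma 5.

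| $\Lambda$ | $\mathcal I$ | $\mathbf C$ | Failing hypothesis |
|---|---|---|---|
| $\{\Diamond\}$ | finite spaces | identity | (R) |
| $\{\Diamond\}$ | all spaces | identity | (D) |
| $\{\Diamond\}$ | all spaces | $\mathbf{Fun}$ | (C) |
| $\varnothing$ | all spaces | $\mathbf{Fun}$ | (K) |

**Example 11** (*Finite quantales*). If $\mathcal V$ is finite, every non-empty codirected family of structures on a finite set has a least member. Hence every functor is finitely continuous.

**Example 12** (*Real-valued distances*). Let $\mathcal V=[0,1]_\oplus$. In this example, inequalities refer to the numerical order. Suppose that $\mathsf F$ is $\Lambda$-Kantorovich and that the components of each $\lambda\in\Lambda$ are continuous for the supremum metrics.

Then $\mathsf F$ is finitely continuous. Let $b$ be the directed supremum of pseudometrics $b_n$ on a finite set, and let $f$ be non-expansive for $b$. The map $f_n=\min_x\bigl(f(x)\oplus b_n(x,-)\bigr)$ is non-expansive for $b_n$, and $f-\varepsilon\le f_n\le f$ as soon as $b\le b_n+\varepsilon$. So $\lambda(f_n)$ converges to $\lambda(f)$. Thus $\lambda(f)$ is non-expansive for the supremum of the $(\mathsf Fj_n)^*a_{\mathsf F(S,b_n)}$, and (K) gives the required equality.

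Suppose also that the pairs coming from a common finite subspace of $Y$ are dense in $\mathsf FY\times\mathsf FY$, for every $Y$. Then the finite spaces coreflect initiality: if all restrictions of $B$ are initial, then $d_B$ and $a_{\mathsf FY}$ agree on these pairs, and hence everywhere by continuity. So Theorem 8 applies.

This covers the continuous probabilistic systems of [5, Section 8], since expectation is non-expansive and finitely supported measures are dense among tight ones.

## 7 Conclusions and Further Work

The quantitative coalgebraic Hennessy-Milner theorem follows from the chain of inclusions (3) and the definition of behavioural distance. For finite test spaces, its two closure hypotheses can be replaced by a single property of the functor. We leave open whether a similar replacement exists for infinite test spaces, such as the totally bounded ones.

## References

1. H. Beohar, S. Gurke, B. König, K. Messing. Hennessy-Milner theorems via Galois connections. *CSL 2023*, LIPIcs 252, 12:1–12:18.
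2. H. Beohar, S. Gurke, B. König, K. Messing, J. Forster, L. Schröder, P. Wild. Expressive quantale-valued logics for coalgebras: an adjunction-based approach. *STACS 2024*. arXiv:2310.05711.
3. P. Blackburn, M. de Rijke, Y. Venema. *Modal Logic*. Cambridge University Press, 2001.
4. F. van Breugel, J. Worrell. A behavioural pseudometric for probabilistic transition systems. *Theoret. Comput. Sci.* 331, 2005.
5. J. Forster, S. Goncharov, D. Hofmann, P. Nora, L. Schröder, P. Wild. Quantitative Hennessy-Milner theorems via notions of density. *CSL 2023*, LIPIcs 252, 22:1–22:20. Section numbers refer to arXiv:2207.09187.
6. S. Goncharov, D. Hofmann, P. Nora, L. Schröder, P. Wild. Kantorovich functors and characteristic logics for behavioural distances. *FoSSaCS 2023*. arXiv:2202.07069.
7. F. Guthmann, P. Nora, J. Rot, L. Schröder, P. Wild. Expressive logics for heterogeneous quantitative conformances. arXiv:2611.36239, 2026.
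8. M. Hennessy, R. Milner. Algebraic laws for nondeterminism and concurrency. *J. ACM* 32, 1985.
9. Y. Komorida, S. Katsumata, C. Kupke, J. Rot, I. Hasuo. Expressivity of quantitative modal logics: categorical foundations via codensity and approximation. *LICS 2021*. arXiv:2105.10164.
10. B. König, C. Mika-Michalski. (Metric) bisimulation games and real-valued modal logics for coalgebras. *CONCUR 2018*. arXiv:1705.10165.
11. F. W. Lawvere. Metric spaces, generalized logic, and closed categories. *Rend. Sem. Mat. Fis. Milano* 43, 1973.
12. D. Pattinson. Expressive logics for coalgebras via terminal sequence induction. *Notre Dame J. Formal Logic* 45, 2004.
13. L. Schröder. Expressivity of coalgebraic modal logic: the limits and beyond. *Theoret. Comput. Sci.* 390, 2008.
14. P. Wild, L. Schröder. Characteristic logics for behavioural hemimetrics via fuzzy lax extensions. arXiv:2007.01033.

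## A Appendix: Omitted Proofs

### A.1 Proof of Lemma 5

Every $f\in A$ is a predicate for $d_{\{f\}}$. Conversely, let $f$ be a predicate for $d_\Phi$, with $\Phi\subseteq A$ finite. By (1) and $k\le d_\Phi(x,x)$,

$$f=\bigvee_{x\in|Z|}f(x)\otimes d_\Phi(x,-)=\bigvee_{x\in|Z|}\Bigl(f(x)\otimes\bigwedge_{g\in\Phi}\hom_s(g(x),g(-))\Bigr).$$

The join and the meets are finite, so $f\in A$. (An empty meet is $\top$, and an empty join is $\bot\otimes\top$.) ∎

### A.2 Proof of Proposition 7

For $(b_n)$ and $b$ as in Definition 6, put $A=\bigcup_n\operatorname{Pred}(S,b_n)$. This is a propositional algebra on $(S,b)$, being a directed union of such algebras. It is initial because $d_A=\bigwedge_nb_n=b$ by Remark 2. By Lemma 5, every initial propositional algebra on a finite space arises in this way, from the codirected family $(d_\Phi)$.

Naturality, (2) and (K) give

$$d_{\Lambda(A)}=\bigwedge_n(\mathsf Fj_n)^*d_{\Lambda(\operatorname{Pred}(S,b_n))}=\bigwedge_n(\mathsf Fj_n)^*a_{\mathsf F(S,b_n)}.$$

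So $\Lambda(A)$ is initial exactly when the equation in Definition 6 holds. ∎

### A.3 Proof of Theorem 8 and Corollary 9

In the proof of Theorem 3, the closure operator serves only to show that $\Lambda(A\cdot i)$ is initial. When $Z$ is finite and $\mathsf F$ is finitely continuous, Proposition 7 gives this instead, which proves Theorem 8.

For Corollary 9, note that (3) and the sentence following it apply to any initial propositional algebra on $Z\in\mathcal I$ in place of $A\cdot i$. So $\mathsf F$ is finitely continuous by Proposition 7, and Theorem 8 applies to $\Lambda'$. ∎
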